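\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}

\title{Spectral guarantees for graph reduction from a single test vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why does a reduced graph that reproduces the smooth vectors of a large graph also reproduce its small eigenvalues? The eigenvalue approximation theorem of Loukas shows that it does, with quality measured by \emph{restricted spectral approximation}. This paper proves the theorem by choosing one test vector and completing one square.

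The argument also gives a stronger bound. The factor $(1+\epsilon)^2/(1-\epsilon^2\lambda_k/\lambda_2)$ becomes $1/(1-\epsilon^2)$, the constant known from Rayleigh--Ritz theory, and every $\epsilon<1$ is admitted. No relation between the reduction and lifting matrices is required, so any number of levels is covered.
\end{abstract}

\section{Introduction}

Many algorithms handle a large graph by first replacing it with one that has fewer vertices; \citet{chen2021} survey the practice in scientific computing and in machine learning. To trust the outcome, one has to know which properties survive the replacement.

For the Laplacian spectrum, an answer was given by \citet{loukas2019}, following single-level results of \citet{loukas2018}. Suppose that reducing and then lifting a vector in the span of the first $k$ eigenvectors causes a relative error of at most $\epsilon_k$ in the Laplacian semi-norm. The central theorem of that work\footnote{Theorem 3.3. All numbering refers to arXiv:1808.10650.} compares the $k$-th eigenvalues $\lambda_k$ and $\tl_k$ of the original and the reduced graph:
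\begin{equation}\label{eq:loukas}
\gamma_1\lambda_k\le\tl_k\le\gamma_2\,\frac{(1+\epsilon_k)^2}{1-\epsilon_k^2\,\lambda_k/\lambda_2}\,\lambda_k
\qquad\text{whenever }\epsilon_k^2<\lambda_2/\lambda_k,
\end{equation}
where $\gamma_1$ and $\gamma_2$ account for the scaling of the reduction. The error $\epsilon_k$ has since become a common measure of coarsening quality \citep{joly2024,joly2025,joly2026}.

The proof of \eqref{eq:loukas} has several stages. It starts from the min-max principle, moves the Rayleigh quotient back to the large graph with a lemma on projections, verifies that a $k$-dimensional test space keeps its dimension, and bounds the numerator and the denominator separately. The estimate of the denominator is the source of both the ratio $\lambda_k/\lambda_2$ and the restriction on $\epsilon_k$.

\paragraph{A single test vector.}
I do not estimate a quotient. Once it is squared and expanded, the hypothesis is a lower bound on a concave quadratic function of the reduced vector. If that vector is orthogonal to the first $k-1$ reduced eigenvectors, completing the square bounds the same function from above by a multiple of $1/\tl_k$. Comparing the two bounds proves the theorem.

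\paragraph{Implications and earlier work.}
The argument relates to known ones as follows.
\begin{itemize}
\item Compared to the proof of \citet{loukas2019}, it needs no projection lemma, pseudoinverse, preservation of dimension, or bound on a denominator. None of the results of that paper is used. The reduction and lifting matrices may be chosen independently, a freedom advocated by \citet{joly2025}.

\item The constant $1/(1-\epsilon_k^2)$ is not mine. For a positive definite operator, an estimate of \citet{knyazev1985} bounds the $k$-th Ritz value by $\lambda_k/\cos^2\theta$, where $\theta$ is the largest angle, in the energy inner product, from the first $k$ eigenvectors to the trial space. This is the closest result that I know, and the bound below could be derived from it by removing the nullspace and rescaling. As presented by \citet[Sections 2.6--2.7]{knyazev2010}, it rests on an estimate for subspaces of equal dimension, a projection and min-max step, and a passage to the inverse operator in the energy inner product. The textbook argument of \citet[Chapter 6]{strang1973} also goes through the energy projection and min-max. I use no angles, projections or inverses, and keep from this tradition only the classical way of choosing a test vector by counting equations.

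\item Two conventions behind \eqref{eq:loukas} are made explicit: the reduction must not annihilate the nullspace, and with several levels $\gamma_2$ must be computed from the lifting matrix. Section~\ref{sec:limits} shows that the inequality is false without either one.
\end{itemize}

\section{Graph reduction and coarsening}

This section fixes a general setting and then locates the scheme of \citet{loukas2019} within it.

\subsection{Graph reduction}

Let $L\in\R^{N\times N}$ be symmetric and positive semidefinite, and let $n\le N$. A \emph{reduction matrix} $P\in\R^{n\times N}$ sends vectors to the small space, and a \emph{lifting matrix} $Q\in\R^{N\times n}$ sends them back. The reduced matrix is
\[
L_c=Q^\top LQ.
\]
Write $\lambda_1\le\dots\le\lambda_N$ and $\tl_1\le\dots\le\tl_n$ for the eigenvalues of $L$ and $L_c$, with orthonormal eigenvectors $u_i$ and $\tu_i$. Set $\U_k=\spn(u_1,\dots,u_k)$ and $\norm{x}_L^2=x^\top Lx$; norms without a subscript are Euclidean. The scaling constants are
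\[
\gamma_1=\lambda_{\min}(Q^\top Q)\quad\text{and}\quad\gamma_2=\lambda_{\max}(Q^\top Q)=\norm{Q^\top}^2.
\]
Throughout, I assume that the reduction annihilates no null vector:
\begin{equation}\label{eq:null}
\ker L\cap\ker P=\{0\}.
\end{equation}
This asks less than the original proof, which uses $QPu_1=u_1$. Indeed, the condition in \eqref{eq:loukas} requires $\lambda_2>0$, so that $\ker L\subseteq\spn(u_1)$.

\subsection{Multi-level reduction}\label{sec:levels}

Loukas reduces through $c$ levels, using matrices $P_1,\dots,P_c$ of full row rank and $P=P_c\cdots P_1$. The constants $\gamma_1,\gamma_2$ are defined there as the extreme eigenvalues of $(PP^\top)^{-1}$. The lifting matrix, written $P^+$, is introduced as the product of pseudoinverses $P_1^+\cdots P_c^+$ and is treated in the proofs as the Moore--Penrose inverse $P^\top(PP^\top)^{-1}$. The two agree for one level, but not in general. Both satisfy $PQ=I$, and both are allowed here.

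\begin{property}\label{prop:constants}
If $Q=P^\top(PP^\top)^{-1}$, then $Q^\top Q=(PP^\top)^{-1}$. If merely $PQ=I$, then $Q^\top Q\succeq(PP^\top)^{-1}$.
\end{property}

The first claim follows by substitution. For the second, multiply $I\succeq P^\top(PP^\top)^{-1}P$ by $Q^\top$ on the left and by $Q$ on the right.

For the Moore--Penrose lifting, the constants used here are thus exactly the original ones. For the product lifting they can be larger. This strengthens the lower bound in \eqref{eq:loukas}, whereas for the upper bound it is a necessary correction (Section~\ref{sec:limits}).

\subsection{Laplacian consistent coarsening}

The main example has $L$ equal to the combinatorial Laplacian of a connected weighted graph $G$. Each level partitions the current vertices into connected sets, and $P_\ell$ averages over each set. Let $\cS^{(r)}$ be the set of vertices of $G$ that end up in the $r$-th coarse vertex. The columns of $Q=P_1^+\cdots P_c^+$ are the indicator vectors of these sets, and $L_c$ is the Laplacian of the graph $G_c$ obtained by contracting them, adding the weights of parallel edges and discarding loops. Condition \eqref{eq:null} holds because $P$ maps the all-ones vector to the all-ones vector. For any number of levels,
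\[
\gamma_1=\min_r|\cS^{(r)}|\quad\text{and}\quad\gamma_2=\max_r|\cS^{(r)}|.
\]

\section{Restricted approximation and its consequences}

After recalling the hypothesis, I prove the eigenvalue theorem. Its consequences for eigenspaces and cuts follow, with their proofs left to the appendix.

\subsection{Restricted spectral approximation}

\begin{definition}[\citealp{loukas2019}]
Given a subspace $\mathbf R\subseteq\R^N$ and $\epsilon\ge0$, call $L_c$ and $L$ \emph{$(\mathbf R,\epsilon)$-similar} when
\[
\norm{x-QPx}_L\le\epsilon\norm{x}_L\quad\text{for every }x\in\mathbf R.
\]
\end{definition}

\subsection{Implications for the graph spectrum}

\begin{theorem}[Eigenvalue approximation]\label{thm:main}
Let $1\le k\le n$. If $L_c$ and $L$ are $(\U_k,\epsilon_k)$-similar, then
\[
\gamma_1\lambda_k\le\tl_k\qquad\text{and}\qquad(1-\epsilon_k^2)\,\tl_k\le\gamma_2\lambda_k.
\]
\end{theorem}

\begin{proof}
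Each bound uses the fact that $k-1$ homogeneous linear equations have a non-zero solution in any $k$-dimensional space.

For the lower bound, take $z\ne0$ in $\spn(\tu_1,\dots,\tu_k)$ with $Qz\perp u_1,\dots,u_{k-1}$. Then
\[
\gamma_1\lambda_k\norm{z}^2\le\lambda_k\norm{Qz}^2\le\norm{Qz}_L^2=z^\top L_cz\le\tl_k\norm{z}^2.
\]

For the upper bound, one may assume $\tl_k>0$. Take $x\ne0$ in $\U_k$ such that $z=Px$ is orthogonal to $\tu_1,\dots,\tu_{k-1}$, and put $b=Q^\top Lx$. Then
\begin{align*}
(1-\epsilon_k^2)\norm{x}_L^2
&\le 2z^\top b-z^\top L_cz
&&\text{by expanding }\norm{x-Qz}_L^2\le\epsilon_k^2\norm{x}_L^2,\\
&\le 2z^\top b-\tl_k\norm{z}^2
&&\text{since }z\perp\tu_1,\dots,\tu_{k-1},\\
&\le \norm{b}^2/\tl_k
&&\text{since }\norm{b-\tl_kz}^2\ge0,\\
&\le \gamma_2\lambda_k\norm{x}_L^2/\tl_k
&&\text{since }\norm{Lx}^2=\textstyle\sum_{i\le k}\lambda_i^2(u_i^\top x)^2\le\lambda_k\norm{x}_L^2.
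\end{align*}
If $Lx$ were zero, so would be $b$, and the second line would force $Px=z=0$, contrary to \eqref{eq:null}. Hence $\norm{x}_L^2>0$, and it can be cancelled.
\end{proof}

\paragraph{Recovering the original bound.}
For $k\ge2$, the condition $\epsilon_k^2<\lambda_2/\lambda_k$ gives $0<1-\epsilon_k^2\lambda_k/\lambda_2\le1-\epsilon_k^2$. Therefore
\[
\tl_k\le\frac{\gamma_2\lambda_k}{1-\epsilon_k^2}\le\gamma_2\,\frac{(1+\epsilon_k)^2}{1-\epsilon_k^2\,\lambda_k/\lambda_2}\,\lambda_k,
\]
which is \eqref{eq:loukas}. For $k=1$, the original assumption $QPu_1=u_1$ allows one to apply the theorem with error zero. This gives $\tl_1\le\gamma_2\lambda_1$, and \eqref{eq:loukas} follows again.

Besides covering every $\epsilon_k<1$, the new factor is $1+O(\epsilon_k^2)$, whereas the old one is at least $1+2\epsilon_k$.

\paragraph{Eigenspaces.}
To compare eigenvectors, the lifting should preserve lengths. If $M=Q^\top Q$ is invertible, this is arranged by replacing $(P,Q)$ with $(M^{1/2}P,QM^{-1/2})$. The change turns $L_c$ into $M^{-1/2}L_cM^{-1/2}$ and affects neither \eqref{eq:null} nor the errors $\epsilon_i$. Put $U_k=[u_1,\dots,u_k]$ and $\widetilde U_k=[\tu_1,\dots,\tu_k]$, and let $\Theta$ denote the canonical angles between two column spaces.

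\begin{corollary}[Eigenspace approximation]\label{cor:space}
Let $Q^\top Q=I$ and $\lambda_k<\lambda_{k+1}$. If $L_c$ and $L$ are $(\U_i,\epsilon_i)$-similar with $\epsilon_i<1$ for each $i\le k$, then
\[
\norm{\sin\Theta(U_k,Q\widetilde U_k)}_F^2\le\frac{1}{\lambda_{k+1}-\lambda_k}\sum_{i\le k}\frac{\epsilon_i^2}{1-\epsilon_i^2}\,\lambda_i.
\]
\end{corollary}

\subsection{Implications for graph partitioning}

As in \citet{loukas2019}, Cheeger inequalities turn the eigenvalue bound into a statement about cuts. Write $w(\cS,\bar\cS)$ for the weight of the edges leaving a vertex set $\cS$, and $w(\cS)$ for the sum of its degrees. Define
\[
\phi_k(G)=\min_{\cS_1,\dots,\cS_k}\max_i\frac{w(\cS_i,\bar\cS_i)}{w(\cS_i)}
\quad\text{and}\quad
\rho=\max_r\frac{w(\cS^{(r)})}{w(\cS^{(r)},\bar\cS^{(r)})},
\]
where the minimum ranges over disjoint non-empty sets. Let $D$ be the degree matrix of $G$, let $V_j$ hold the first $j$ eigenvectors of $D^{-1/2}LD^{-1/2}$, and put $\mathbf R_j=\spn(D^{-1/2}V_j)$.

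\begin{corollary}[Cut approximation]\label{cor:cut}
Let $G_c$ be a Laplacian consistent coarsening of $G$, and let $2\le k\le n/2$. If $L_c$ and $L$ are $(\mathbf R_{2k},\epsilon)$-similar with $\epsilon<1$, then
\[
\phi_k(G)\le\phi_k(G_c)=O\left(\sqrt{\frac{\rho\,\xi\,\phi_{2k}(G)}{1-\epsilon^2}}\right).
\]
One may take $\xi=\log k$ in general, $\xi=1$ for planar $G$, and $\xi=h^4$ when $G$ has no $K_h$ minor. If $L_c$ and $L$ are $(\mathbf R_2,\epsilon)$-similar with $\epsilon<1$, then
\[
\phi_2(G)\le\phi_2(G_c)\le2\sqrt{\frac{\rho\,\phi_2(G)}{1-\epsilon^2}}.
\]
\end{corollary}

\subsection{Some limits of the guarantees}\label{sec:limits}

The conventions adopted above are dictated by small examples. The first ones use the prism, that is, two triangles joined by a perfect matching, with unit weights. Its Laplacian eigenvalues are $0,2,3,3,5,5$, and $\U_2$ consists of the vectors that are constant on each triangle.

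\emph{The nullspace condition cannot be dropped.} Take $Q=P^\top=[u_2,u_3]$. For $x\in\U_2$ the error $x-QPx$ is a constant vector, so $\epsilon_2=0$. Moreover $\gamma_2=1$, yet $\tl_2=3>2=\lambda_2$.

\emph{With several levels, $\gamma_2$ must come from the lifting.} Contract one edge of each triangle, and in a second level contract what remains of each triangle. With the product lifting, $\epsilon_2=0$ and $G_c$ is one edge of weight $3$, so $\tl_2=6$. The non-zero entries in each row of $P$ are $\frac14,\frac14,\frac12$, whence $(PP^\top)^{-1}=\frac83I$. With $\gamma_2=\frac83$, inequality \eqref{eq:loukas} would read $6\le\frac{16}{3}$. In contrast, $Q^\top Q=3I$, and Theorem~\ref{thm:main} holds with equality.

\emph{The corollaries need their normalizations.} Corollaries~\ref{cor:space} and~\ref{cor:cut} are variants of Theorems 3.4 and 3.5 of \citet{loukas2019}. I do not claim the latter as printed, since both can fail. If the triangles of the prism are contracted in a single level, then $\gamma_1=3$ and $\epsilon_1=\epsilon_2=0$, and the printed upper bound on $\norm{\sin\Theta}_F^2$ for $k=2$ equals $-\frac43$. For cuts, join corresponding vertices of two unit-weight $4$-cycles by edges of weight $t>30$, and contract those edges. The first four eigenvectors of this regular graph are constant on the contracted pairs, so $\epsilon=0$. Here $\gamma_2=2$, $\phi_2(G)\le1/(t+2)$ and $\phi_2(G_c)=\frac12$, which violates the printed bound $\phi_2(G_c)\le2\sqrt{\gamma_2\phi_2(G)}$.

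\section{Conclusions}

The eigenvalue guarantee of restricted spectral approximation follows from expanding its definition at one well-chosen vector. The argument holds for arbitrary reduction and lifting matrices that satisfy \eqref{eq:null}, and it shows that the ratio $\lambda_k/\lambda_2$ plays no role.

One question about cuts is not settled here. The multi-way bound stated by Loukas features $\phi_k(G)$, whereas the Cheeger inequality for the $2k$-th eigenvalue supplies only $\phi_{2k}(G)$. I do not know whether Corollary~\ref{cor:cut} remains true with $\phi_k(G)$ and the same factor $\xi$.

\appendix
\section{Deferred proofs}

\subsection{Proof of Corollary~\ref{cor:space}}

The passage from eigenvalues to angles is a standard trace argument. The matrix $Y=Q\widetilde U_k$ has orthonormal columns, so the numbers $p_j=\norm{Y^\top u_j}^2$ lie in $[0,1]$ and sum to $k$. The cosines of the canonical angles are the singular values of $Y^\top U_k$. The quantity to be bounded is therefore
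\[
s=\sum_{j\le k}(1-p_j)=\sum_{j>k}p_j.
\]
Since $\sum_{i\le k}\tl_i=\operatorname{tr}(Y^\top LY)=\sum_j\lambda_jp_j$, one has
\[
\sum_{i\le k}(\tl_i-\lambda_i)=\sum_{j>k}\lambda_jp_j-\sum_{j\le k}\lambda_j(1-p_j)\ge(\lambda_{k+1}-\lambda_k)\,s.
\]
Theorem~\ref{thm:main}, with $\gamma_2=1$, bounds the $i$-th term on the left by $\lambda_i\epsilon_i^2/(1-\epsilon_i^2)$. \qed

\subsection{Proof of Corollary~\ref{cor:cut}}

Replacing a set of coarse vertices by its preimage in $G$ keeps the weight of its cut and cannot decrease the sum of its degrees. Disjoint sets have disjoint preimages, so $\phi_k(G)\le\phi_k(G_c)$.

The upper bounds use the following inequalities \citep[equation (1) and Theorems 1.1--1.2]{lee2014}. For a weighted graph $H$ with normalized Laplacian eigenvalues $\mu_1(H)\le\mu_2(H)\le\cdots$,
\begin{equation}\label{eq:cheeger}
\mu_j(H)\le2\phi_j(H),\qquad
\phi_2(H)\le\sqrt{2\mu_2(H)},\qquad
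\phi_k(H)=O\big(\sqrt{\xi\,\mu_{2k}(H)}\big),
\end{equation}
where $\xi=\log k$ in general, $\xi=1$ if $H$ is planar, and $\xi=h^4$ if $H$ has no $K_h$ minor. As $G_c$ is a minor of $G$, any of these values that is valid for $G$ is valid for $G_c$.

Let $D_c$ be the degree matrix of $G_c$, and set
\[
L'=D^{-1/2}LD^{-1/2},\qquad P'=D_c^{1/2}PD^{-1/2},\qquad Q'=D^{1/2}QD_c^{-1/2}.
\]
Then $(Q')^\top L'Q'=D_c^{-1/2}L_cD_c^{-1/2}$ is the normalized Laplacian of $G_c$. The matrix $(Q')^\top Q'$ is diagonal with entries $w(\cS^{(r)})/w(\cS^{(r)},\bar\cS^{(r)})$, the largest being $\rho$. The nullspace of $L'$ is spanned by $D^{1/2}\mathbf 1$, which $P'$ maps to $D_c^{1/2}\mathbf 1\ne0$. Lastly, for $y=D^{1/2}x$,
\[
\norm{y}_{L'}=\norm{x}_L\quad\text{and}\quad\norm{y-Q'P'y}_{L'}=\norm{x-QPx}_L.
\]
If $L_c$ and $L$ are $(\mathbf R_j,\epsilon)$-similar, Theorem~\ref{thm:main} thus applies to $(L',P',Q')$ and gives
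\[
\mu_j(G_c)\le\frac{\rho\,\mu_j(G)}{1-\epsilon^2}\le\frac{2\rho\,\phi_j(G)}{1-\epsilon^2}.
\]
Inserting this into \eqref{eq:cheeger} for $H=G_c$, with $j=2k$ and with $j=2$, proves the two claims. \qed

\end{document}
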